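\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pexp}{\mathcal{P}_{\rm exp}(\Gamma^2)}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}

\title[The Widom-Rowlinson Jump Dynamics]{A Short Construction of the Widom-Rowlinson Jump Dynamics in the Continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Infinitely many particles of two types jump in $\R^d$, and each type repels the other. Bara\'nska and Kozitsky proved that, for every sub-Poissonian initial state, the equation for the correlation functions of this system has a unique global solution. They also proved that it describes sub-Poissonian states and obeys an explicit bound. We give a short self-contained proof of their theorem, with the same bound. The states are obtained from a discrete-time evolution in which all the particles move at once, independently given the current configuration. Positivity and the bound are read off from a single step. One estimate of Osgood type then gives both convergence and uniqueness on an arbitrary time interval.
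\end{abstract}
\maketitle

\section{Introduction}

\subsection{Posing}

The Widom-Rowlinson model \cite{WR} describes a mixture of two kinds of particles in which only unlike particles interact, and do so by repulsion. A birth-and-death dynamics for this mixture was studied in \cite{FKKO}. In \cite{BK}, Bara\'nska and Kozitsky introduced a conservative dynamics, in which the particles jump. Their main result, \cite[Theorem 3.5]{BK}, says that a \emph{sub-Poissonian} state, i.e., one whose correlation functions are dominated by those of a homogeneous Poisson measure, evolves within the class of such states for all times. Kozitsky and R\"ockner \cite{KR} later took this theorem as the starting point of their construction of the corresponding Markov process. The purpose of this paper is to prove the theorem by elementary means. The mesoscopic results of \cite{BK} are not discussed.

\subsection{Presenting the result}

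The dynamics is specified by the operator
\begin{equation}\label{L}
(LF)(\gamma)=\sum_{x\in\gamma}\int c(x,y,\gamma)\,[F(\gamma\setminus x\cup y)-F(\gamma)]\,dy,
\end{equation}
where $c(x,y,\gamma)$ is the rate at which the particle $x$ of the configuration $\gamma$ jumps to $y$. For the correlation functions it leads to a linear equation $dk_t/dt=L^\Delta k_t$, in which each order is coupled to all the higher ones.

The proof in \cite{BK}, which builds on \cite{BKKK}, first solves this equation on a short time interval by Ovsyannikov's method. The solution must then be identified as a correlation function. This takes a stochastic semigroup for finite systems, the Denjoy-Carleman theorem, a limit in the particle number and in the volume, and a solution of the moment problem \cite{KoKu}. Next, the solution is compared with an auxiliary evolution. Finally, the resulting bound is used to continue it over a sequence of intervals of infinite total length.

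We work with states of the infinite system from the outset, and need only the following two steps.
\begin{itemize}
\item[(a)] Freeze $\gamma$ and let each $x\in\gamma$, independently of the others, jump into $dy$ with probability $h\,c(x,y,\gamma)dy$. This turns a state into a state. The sub-Poissonian bound grows by a factor $1+O(h)$ per particle, and the correlation function changes by $hL^\Delta k+O(h^2)$; see Lemma \ref{step}.
\item[(b)] On functions obeying a fixed sub-Poissonian bound, $L^\Delta$ is log-Lipschitz in a weaker norm. Hence two approximate solutions that obey the bound stay close on any given time interval; see Lemma \ref{stab}.
\end{itemize}
By (b), the iterates of (a) converge as $h\to0$, and their limit is the only solution. Apart from integration theory, the one external result we use is the Kolmogorov extension theorem.

Section \ref{S2} fixes the notation and describes the model. Section \ref{S3} contains the theorem and comments on the origin of the ideas. Step (a) is made in Section \ref{S4}. Step (b) and the proof of the theorem occupy Section \ref{S5}.

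\section{Preliminaries and the Model}\label{S2}

\subsection{Two-component configuration spaces}

We regard the type of a particle as a part of its position. Thus $X=\R^d\times\{0,1\}$ is a union of two copies of $\R^d$, each carrying the Lebesgue measure, and $i(x)\in\{0,1\}$ is the type of $x\in X$. The space $\Gamma^2$ of pairs $\gamma=(\gamma_0,\gamma_1)$ of locally finite subsets of $\R^d$ becomes the space of locally finite subsets of $X$. Its $\sigma$-field is generated by the maps $\gamma\mapsto|\gamma\cap\Lambda|$, with $\Lambda\subset X$ bounded and Borel. A \emph{state} is a probability measure on $\Gamma^2$. We write $\Gamma^2_0$ for the set of finite configurations and $\Gamma^2_\Lambda$ for the set of configurations contained in $\Lambda$.

Let $\gamma^{(n)}$ be the set of ordered $n$-tuples $\bx=(x_1,\dots,x_n)$ of distinct points of $\gamma$. Both $\gamma^{(0)}$ and $X^0$ consist of the empty tuple. Replacing $x_j$ by $y$ in $\bx$ gives the tuple $\bx^{j,y}$. A function $k$ on $\Gamma_0^2$ is the same as a sequence of symmetric functions $k^{(n)}$ on $X^n$, $n\ge0$, and we write $k(\bx)$ for $k^{(n)}(\bx)$. For $g$ defined on $X^n$, put
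\[
\langle g,k\rangle=\int_{X^n}g(\bx)k(\bx)\,d\bx .
\]
The Lebesgue-Poisson measure $\lambda$ on $\Gamma_0^2$ is given by $\int G\,d\lambda=\sum_{n\ge0}\frac1{n!}\int_{X^n}G(\bx)d\bx$. Finally, $e(f;\bx)=\prod_jf(x_j)$. Likewise $e(f;\gamma)=\prod_{x\in\gamma}f(x)$, which is defined for all $\gamma\in\Gamma^2$ if $0\le f\le1$.

\subsection{Correlation functions}

For $\vartheta\in\R$, let $\K_\vartheta$ be the Banach space of functions $k:\Gamma_0^2\to\R$ with
\[
\|k\|_\vartheta:=\sup_{n\ge0}e^{-\vartheta n}\|k^{(n)}\|_{L^\infty(X^n)}<\infty .
\]
Relations between such functions are understood $\lambda$-almost everywhere. The union $\K=\bigcup_\vartheta\K_\vartheta$ carries the locally convex inductive topology. That is, a seminorm is continuous on $\K$ exactly when it is continuous on every $\K_\vartheta$.

\begin{definition}\label{subP}
A state $\mu$ is sub-Poissonian, $\mu\in\Pexp$, if there is $k_\mu\in\K$, called its correlation function, such that
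\begin{equation}\label{corr}
\int_{\Gamma^2}\sum_{\bx\in\gamma^{(n)}}g(\bx)\,\mu(d\gamma)=\langle g,k_\mu\rangle
\end{equation}
for all $n\ge0$ and all Borel $g:X^n\to[0,\infty)$.
\end{definition}

Then (\ref{corr}) holds for integrable $g$ as well, $k_\mu\ge0$, and $k_\mu(\emptyset)=1$. In particular, $k_\mu(\eta)\le C^{|\eta|}$ for some $C>0$.

Let $B_{\rm bs}$ consist of the bounded measurable $G:\Gamma_0^2\to\R$ that vanish outside $\{\eta\in\Gamma^2_\Lambda:|\eta|\le N\}$ for some bounded $\Lambda$ and some $N$. Let $(KG)(\gamma)$ be the sum of $G(\eta)$ over all finite $\eta\subset\gamma$, and set
\[
\K^\star=\Big\{k\in\K:\ \int Gk\,d\lambda\ge0\ \text{ for all }G\in B_{\rm bs}\text{ with }KG\ge0\Big\}.
\]
By (\ref{corr}), $\int Gk_\mu\,d\lambda=\int KG\,d\mu$. Hence $k_\mu\in\K^\star$ for each $\mu\in\Pexp$.

The next two lemmas are classical, cf.\ \cite{Ruelle,Lenard,KoKu}; we include their proofs. For an integrable $\theta:X\to[-1,0]$, define
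\[
(Q_\theta k)(\bx)=\sum_{m\ge0}\frac1{m!}\int_{X^m}k(\bx,\bz)\,e(\theta;\bz)\,d\bz .
\]
A termwise estimate gives
\begin{equation}\label{Q}
\|Q_\theta k\|_\vartheta\le\exp\big(e^\vartheta\|\theta\|_{L^1}\big)\|k\|_\vartheta .
\end{equation}

\begin{lemma}\label{expand}
For such $\theta$, each $\mu\in\Pexp$, and each integrable $g:X^n\to\R$,
\begin{equation}\label{exp}
\int_{\Gamma^2}\sum_{\bx\in\gamma^{(n)}}g(\bx)\,e(1+\theta;\gamma\setminus\bx)\,\mu(d\gamma)=\langle g,Q_\theta k_\mu\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Expand $e(1+\theta;\gamma\setminus\bx)=\sum_{m\ge0}\frac1{m!}\sum_{\bz\in(\gamma\setminus\bx)^{(m)}}e(\theta;\bz)$ and apply (\ref{corr}) of order $n+m$ to the $m$-th term. The same computation with $|g|$ and $|\theta|$ gives a finite result, as in (\ref{Q}). This justifies the expansion and the termwise integration.
\end{proof}

\begin{lemma}\label{closed}
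Let $\mu_l\in\Pexp$ and $k_{\mu_l}\to k$ in some $\K_\vartheta$. Then $k=k_\mu$ for exactly one $\mu\in\Pexp$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be bounded and $\nu\in\Pexp$. Apply (\ref{exp}) to $\nu$, with $\theta=-1_\Lambda$ and $g$ vanishing outside $\Lambda^n$. Only the tuples $\bx$ that list all the points of $\gamma\cap\Lambda$ contribute. Therefore,
\begin{equation}\label{local}
\text{under $\nu$, the law of $\gamma\cap\Lambda$ is $(Q_{-1_\Lambda}k_\nu)\,d\lambda$ on $\Gamma^2_\Lambda$.}
\end{equation}
So $k_\nu$ determines $\nu$, which proves uniqueness.

The functions $(1+|\eta|)^ne^{\vartheta|\eta|}$ are $\lambda$-integrable on $\Gamma^2_\Lambda$. Hence (\ref{Q}) and (\ref{local}) give
\begin{equation}\label{locconv}
\int_{\Gamma^2}F(\gamma\cap\Lambda)\,\mu_l(d\gamma)\to\int_{\Gamma^2_\Lambda}F\,Q_{-1_\Lambda}k\,d\lambda
\end{equation}
for each measurable $F$ with $|F(\eta)|$ bounded by a polynomial in $|\eta|$. Taking bounded $F$, we see that the $(Q_{-1_\Lambda}k)\,d\lambda$ are probability measures, consistent under restriction to smaller $\Lambda$.

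A partition of $X$ into unit cubes represents $\Gamma^2$ as a countable product of standard Borel spaces. By the Kolmogorov extension theorem, consistent laws on the finite subproducts of such a product are the marginals of a probability measure. We thus get a state $\mu$ with the above local laws. Now (\ref{locconv}) with $F(\eta)=\sum_{\bx\in\eta^{(n)}}g(\bx)$ gives (\ref{corr}) for $\mu$ and $k$ when $g$ is bounded and has bounded support. Monotone convergence extends this to all $g\ge0$.
\end{proof}

\begin{remark}
In \cite{BK}, a state belongs to $\Pexp$ if its local laws are absolutely continuous and its Bogoliubov functional $\int e(1+\theta;\gamma)\mu(d\gamma)$ has the form $\int k_\mu\,e(\theta;\cdot)\,d\lambda$ with $k_\mu\in\K$. This is the same class as ours. Indeed, the Taylor coefficients of the functional are the factorial moment densities, which is (\ref{corr}). Conversely, (\ref{local}) and the case $n=0$ of (\ref{exp}) give the two required properties.
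\end{remark}

\subsection{The model}

The parameters are even Borel functions $a_i:\R^d\to[0,\infty)$ and $\phi_i:\R^d\to[0,\infty]$, $i=0,1$, subject to
\begin{equation}\label{ass}
\alpha_i:=\int_{\R^d}a_i(x)\,dx<\infty,\qquad
\beta:=\max_{i=0,1}\int_{\R^d}\big(1-e^{-\phi_i(x)}\big)dx<\infty .
\end{equation}
These conditions follow from those imposed in \cite{BK}. Put $\alpha=\max\{\alpha_0,\alpha_1\}$. For $x,y\in X$, with $x-y$ standing for the difference of the spatial coordinates, set
\begin{align*}
a(x,y)&=a_{i(y)}(x-y), & \tau_y(x)&=1, &&\text{if } i(x)=i(y),\\
a(x,y)&=0, & \tau_y(x)&=e^{-\phi_{i(y)}(x-y)}, &&\text{if } i(x)\ne i(y).
\end{align*}
Then $a(x,y)=a(y,x)$, $\int_Xa(x,y)dy=\alpha_{i(x)}$, and $\|\tau_y-1\|_{L^1}\le\beta$. The rates in (\ref{L}) are
\begin{equation}\label{rate}
c(x,y,\gamma)=a(x,y)\,e(\tau_y;\gamma)\le a(x,y).
\end{equation}
With $(W_yk)(\bx):=e(\tau_y;\bx)\,(Q_{\tau_y-1}k)(\bx)$, the operator acting on correlation functions is
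\begin{equation}\label{LD}
(L^\Delta k)(\bx)=\sum_{j=1}^n\int_Xa(x_j,y)\big[(W_{x_j}k)(\bx^{j,y})-(W_yk)(\bx)\big]dy,\qquad\bx\in X^n .
\end{equation}
Sorting the $x_j$ by type turns (\ref{LD}) into the four-term formula of \cite[Section 2.3]{BK}. By (\ref{Q}),
\begin{equation}\label{basic}
|(L^\Delta k)(\eta)|\le b(\vartheta)\,|\eta|\,e^{\vartheta|\eta|}\,\|k\|_\vartheta,\qquad b(\vartheta):=2\alpha\exp(\beta e^\vartheta).
\end{equation}
In particular,
\begin{equation}\label{bdd}
\|L^\Delta k\|_{\vartheta+1}\le b(\vartheta)\|k\|_\vartheta .
\end{equation}

\section{The Result}\label{S3}

\subsection{The statement}

Consider the problem
\begin{equation}\label{CP}
\frac{d}{dt}k_t=L^\Delta k_t,\qquad k_t|_{t=0}=k_{\mu_0}.
\end{equation}
As in \cite{BK}, a \emph{global solution} is a continuously differentiable map $[0,\infty)\ni t\mapsto k_t\in\K$ that satisfies (\ref{CP}).

\begin{theorem}[{\cite[Theorem 3.5]{BK}}]\label{main}
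Let (\ref{ass}) hold and $\mu_0\in\Pexp$. Then (\ref{CP}) has exactly one global solution. For each $t\ge0$, $k_t$ is the correlation function of a unique $\mu_t\in\Pexp$; in particular, $k_t\in\K^\star$ and $k_t(\emptyset)=1$. If $C>0$ is such that $k_{\mu_0}(\eta)\le C^{|\eta_0|+|\eta_1|}$, then for all $t\ge0$
\begin{equation}\label{bound}
0\le k_t(\eta)\le C^{|\eta_0|+|\eta_1|}\exp\{t(\alpha_0|\eta_0|+\alpha_1|\eta_1|)\}.
\end{equation}
\end{theorem}

\subsection{Comments}

\subsubsection{The method}
The closest precedent we know is due to Finkelshtein, Kondratiev, Kutoviy and Zhizhina \cite{FKKZ}; see also \cite{FKK}. They approximate the continuum Glauber dynamics by Markov chains that update the whole configuration at each step, and they prove a consistency estimate of the same kind as (\ref{cons}) below. Their chains are defined in finite volume. Their convergence proof uses contractions of one Banach space, which requires a smallness condition on the parameters. Our chain acts directly on infinite configurations, and Lemma \ref{stab} takes the place of contractivity.

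The comparison argument in Lemma \ref{stab} is Osgood's \cite{Osgood}. Deriving a log-Lipschitz estimate in a weak norm from a bound in a strong one is familiar from Yudovich's work on planar ideal fluids \cite{Yud}. The setting and the elementary estimate (\ref{basic}) come from \cite{BK,BKKK}. Our contribution is to show that these devices together give all of Theorem \ref{main}.

\subsubsection{The scope}
The proof also yields an explicit rate of convergence for the discrete-time states, see (\ref{cauchy}). Condition (\ref{ass}) admits the hard-core repulsion of \cite{WR}. Moreover, we never use that $\tau_y(x)=1$ for particles of equal type. Hence the argument with $X=\R^d$ also proves the main theorem of \cite{BK2} on the one-component Kawasaki model with repulsion.

\section{The Discrete-Time Evolution}\label{S4}

Fix $h>0$ with $2\alpha h\le1$. By (\ref{rate}),
\[
p_\gamma(x,dy)=h\,c(x,y,\gamma)\,dy+\Big(1-h\int_Xc(x,z,\gamma)\,dz\Big)\delta_x(dy)
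\]
is a probability kernel on $X$. Draw $\gamma$ from a state $\mu$, and label its points in any measurable way. Given $\gamma$, choose independent points $Y_x$, $x\in\gamma$, with laws $p_\gamma(x,\cdot)$.

\begin{lemma}\label{step}
Let $\mu\in\Pexp$. Almost surely, the points $Y_x$ are distinct and form a locally finite set. The law $P_h\mu$ of this set lies in $\Pexp$. If $k_\mu(\eta)\le C_0^{|\eta_0|}C_1^{|\eta_1|}$, then
\begin{equation}\label{gain}
k_{P_h\mu}(\eta)\le\big[C_0(1+h\alpha_0)\big]^{|\eta_0|}\big[C_1(1+h\alpha_1)\big]^{|\eta_1|}.
\end{equation}
If $k_\mu\in\K_\vartheta$, then
\begin{equation}\label{cons}
\|k_{P_h\mu}-k_\mu-hL^\Delta k_\mu\|_{\vartheta+1}\le(2\alpha h)^2\|k_\mu\|_\vartheta .
\end{equation}
\end{lemma}

\begin{proof}
For a bounded Borel $g:X^n\to\R$ and $1\le j\le n$, put
\begin{align*}
(A^\gamma_jg)(\bx)&=\int_Xc(x_j,y,\gamma)\,[g(\bx^{j,y})-g(\bx)]\,dy,\\
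(J_jg)(\bx)&=\int_Xa(x_j,y)\,g(\bx^{j,y})\,dy .
\end{align*}
Here $\gamma$ is a fixed parameter, and $1+hA_j^\gamma$ integrates the $j$-th variable against $p_\gamma(x_j,\cdot)$. By conditional independence,
\begin{equation}\label{key}
\mathbb{E}\sum_{\bx\in\gamma^{(n)}}g(Y_{x_1},\dots,Y_{x_n})
=\int_{\Gamma^2}\sum_{\bx\in\gamma^{(n)}}\Big(\prod_{j=1}^n(1+hA^\gamma_j)\,g\Big)(\bx)\,\mu(d\gamma)
\end{equation}
for $g\ge0$. All the claims follow from this identity.

\smallskip
\emph{The upper bound.} For $g\ge0$, (\ref{rate}) gives $0\le(1+hA_j^\gamma)g\le(1+hJ_j)g$, and the last function does not depend on $\gamma$. Since $a$ is symmetric and preserves types,
\begin{equation}\label{J}
\int_{X^n}f\,J_jg\,d\bx=\int_{X^n}\alpha_{i(x_j)}\,f\,g\,d\bx
\end{equation}
whenever $f\ge0$ depends only on the types of $x_1,\dots,x_n$. By (\ref{corr}) and $n$ applications of (\ref{J}), the quantity (\ref{key}) is at most
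\[
\int_{X^n}\Big(\prod_{j=1}^n(1+hJ_j)\,g\Big)(\bx)\prod_{j=1}^nC_{i(x_j)}\,d\bx
=\int_{X^n}g(\bx)\prod_{j=1}^nC_{i(x_j)}\big(1+h\alpha_{i(x_j)}\big)\,d\bx .
\]
With $n=1$ and $g$ the indicator of a bounded set, this shows that the family $(Y_x)$ is almost surely locally finite. With $n=2$ and $g$ the indicator of the diagonal, it shows that the $Y_x$ are almost surely distinct. For general $n$, the left-hand side of (\ref{key}) is the integral of $g$ against a symmetric measure on $X^n$. By the Radon-Nikodym theorem, this measure has a density that obeys (\ref{gain}). Thus $P_h\mu\in\Pexp$.

\smallskip
\emph{The expansion in $h$.} Let $g$ now be bounded and integrable. By linearity (\ref{key}) remains true, and its left-hand side equals $\langle g,k_{P_h\mu}\rangle$. On the right we insert
\[
\prod_{j=1}^n(1+hA_j^\gamma)=\sum_{S\subset\{1,\dots,n\}}h^{|S|}\prod_{j\in S}A^\gamma_j .
\]
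We have $|\prod_{j\in S}A_j^\gamma g|\le\prod_{j\in S}(J_j+\alpha)|g|$. The latter function does not depend on $\gamma$, and by (\ref{J}) its integral is at most $(2\alpha)^{|S|}\|g\|_{L^1}$. So, by (\ref{corr}), the contribution of $S$ converges absolutely and has modulus at most
\begin{equation}\label{S}
(2\alpha h)^{|S|}\,e^{\vartheta n}\,\|k_\mu\|_\vartheta\,\|g\|_{L^1}.
\end{equation}

The contribution of $S=\emptyset$ is $\langle g,k_\mu\rangle$. For $S=\{j\}$, write $c(x_j,y,\gamma)=a(x_j,y)e(\tau_y;\bx)e(\tau_y;\gamma\setminus\bx)$, take the integral over $y$ outside, and use Lemma \ref{expand} with $\theta=\tau_y-1$. The contribution is
\[
h\int_X\int_{X^n}a(x_j,y)\,[g(\bx^{j,y})-g(\bx)]\,(W_yk_\mu)(\bx)\,d\bx\,dy .
\]
Interchange the variables $x_j$ and $y$ in the term containing $g(\bx^{j,y})$, and sum over $j$. By (\ref{LD}), the result is $h\langle g,L^\Delta k_\mu\rangle$. There are at most $2^n\le e^n$ sets with $|S|\ge2$, and $2\alpha h\le1$. Hence (\ref{S}) yields
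\[
|\langle g,k_{P_h\mu}-k_\mu-hL^\Delta k_\mu\rangle|\le(2\alpha h)^2e^{(\vartheta+1)n}\|k_\mu\|_\vartheta\|g\|_{L^1}.
\]
As $g$ and $n$ are arbitrary, this is (\ref{cons}).
\end{proof}

\section{The Proof of Theorem \ref{main}}\label{S5}

\subsection{The stability lemma}

The following statement plays the role of Gronwall's inequality. It puts no restriction on $T$.

\begin{lemma}\label{stab}
Let $\vartheta\in\R$, $T>0$, $b=b(\vartheta+1)$, and $0\le\varepsilon<\exp(-e^{bT})$. Assume that, for all $t\in[0,T]$,
\begin{equation}\label{hyp}
\|u_t\|_\vartheta\le1,\qquad\|u_t\|_{\vartheta+1}\le\varepsilon+\int_0^t\|L^\Delta u_s\|_{\vartheta+1}\,ds,
\end{equation}
the integrand being measurable. Then $\|u_t\|_{\vartheta+1}\le\varepsilon^{\exp(-bT)}$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
We first observe that, for each real $N\ge1$,
\begin{equation}\label{loglip}
\|u\|_\vartheta\le1,\quad\|u\|_{\vartheta+1}\le e^{-N}\qquad\Longrightarrow\qquad\|L^\Delta u\|_{\vartheta+1}\le bNe^{-N}.
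\end{equation}
Indeed, use (\ref{basic}) once with $\vartheta$ and once with $\vartheta+1$. For $|\eta|=n$, this gives
\[
e^{-(\vartheta+1)n}|(L^\Delta u)(\eta)|\le b\,n\min\{e^{-n},e^{-N}\}\le bNe^{-N},
\]
because $re^{-r}$ decreases for $r\ge1$.

Take $\delta$ with $\varepsilon<\delta<\exp(-e^{bT})$, and put $N(t)=e^{-bt}\log(1/\delta)$ and $\rho(t)=e^{-N(t)}$. Then $N\ge1$ on $[0,T]$, $\rho(0)=\delta$, and $\rho'=bNe^{-N}$. Let $w(t)$ be the right-hand side of the second inequality in (\ref{hyp}). It is continuous by (\ref{bdd}), and $w(0)<\rho(0)$. Suppose that there is a first $t\le T$ with $w(t)=\rho(t)$. Then $\|u_s\|_{\vartheta+1}\le e^{-N(s)}$ for $s\le t$, and (\ref{loglip}) gives
\[
w(t)\le\varepsilon+\int_0^t\rho'(s)\,ds=\rho(t)-(\delta-\varepsilon)<\rho(t),
\]
a contradiction. Hence $\|u_t\|_{\vartheta+1}\le w(t)<\rho(t)\le\delta^{\exp(-bT)}$ on $[0,T]$. Let $\delta\downarrow\varepsilon$.
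\end{proof}

\subsection{The global solution}

Let $C>0$ be such that $k_{\mu_0}(\eta)\le C^{|\eta|}$. For $t\ge0$, let $k^h_t$ be the correlation function of the state $P_h^{\lfloor t/h\rfloor}\mu_0$. Since $(1+h\alpha_i)^{\lfloor t/h\rfloor}\le e^{\alpha_it}$, iterating (\ref{gain}) shows that $k^h_t$ satisfies (\ref{bound}).

Fix any $T>0$, and set $\vartheta=\log C+\alpha T$ and $b=b(\vartheta+1)$. Then
\begin{equation}\label{apriori}
0\le k^h_t(\eta)\le e^{\vartheta|\eta|},\qquad t\in[0,T].
\end{equation}
For $t\le T$ and $m=\lfloor t/h\rfloor$, we have
\begin{multline*}
k^h_t-k_{\mu_0}-\int_0^tL^\Delta k^h_s\,ds\\
=\sum_{l=0}^{m-1}\big(k^h_{(l+1)h}-k^h_{lh}-hL^\Delta k^h_{lh}\big)-(t-mh)L^\Delta k^h_{mh}.
\end{multline*}
By (\ref{cons}), (\ref{bdd}) and (\ref{apriori}), it follows that
\begin{equation}\label{defect}
\Big\|k^h_t-k_{\mu_0}-\int_0^tL^\Delta k^h_s\,ds\Big\|_{\vartheta+1}\le Dh,\qquad D:=4\alpha^2T+b .
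\end{equation}
For $h'\le h$, (\ref{apriori}) and (\ref{defect}) show that the step function $u_t=k_t^h-k_t^{h'}$ satisfies (\ref{hyp}) with $\varepsilon=2Dh$. So, for all small $h$, Lemma \ref{stab} gives
\begin{equation}\label{cauchy}
\sup_{t\le T}\|k^h_t-k^{h'}_t\|_{\vartheta+1}\le(2Dh)^{\exp(-bT)} .
\end{equation}
Thus $k^h_t$ converges in $\K_{\vartheta+1}$ as $h\to0$, uniformly on $[0,T]$. The functions $k_t^h$ depend neither on $T$ nor on $C$. Hence the same is true of the limit $k_t$, which is therefore defined for all $t\ge0$. It inherits (\ref{bound}). By Lemma \ref{closed}, it is the correlation function of a unique $\mu_t\in\Pexp$.

By (\ref{defect}) and (\ref{bdd}), $\|k^h_t-k^h_s\|_{\vartheta+1}\le b|t-s|+2Dh$ for $s,t\le T$. Hence $t\mapsto k_t$ is continuous in $\K_{\vartheta+1}$. As $L^\Delta:\K_{\vartheta+1}\to\K_{\vartheta+2}$ is bounded, we may let $h\to0$ in (\ref{defect}) to obtain
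\[
k_t=k_{\mu_0}+\int_0^tL^\Delta k_s\,ds\quad\text{in }\K_{\vartheta+2},\qquad t\in[0,T],
\]
with a continuous integrand. So $k_t$ is continuously differentiable on $[0,T]$ in $\K_{\vartheta+2}$, hence in $\K$, and solves (\ref{CP}). Since $T$ is arbitrary, it is a global solution.

\subsection{The uniqueness}

Let $u_t$ be the difference of two solutions of (\ref{CP}), which need not be positive, and fix $T>0$. The maps $\K\ni k\mapsto k^{(n)}\in L^\infty(X^n)$ are continuous. Hence
\begin{equation}\label{comp}
u^{(n)}_t=\int_0^t(L^\Delta u_s)^{(n)}\,ds\quad\text{in }L^\infty(X^n),
\end{equation}
with a continuous integrand. In particular, $M_n:=\sup_{t\le T}\|u_t^{(n)}\|_{L^\infty}$ is finite, and $M_0=0$.

We claim that $M_n\le e^{\vartheta n}$ for some $\vartheta$ and all $n$. If not, there are $1\le n_1<n_2<\cdots$ with $M_{n_l}\ge l^{2n_l}$. The seminorm $q(k)=\sup_l l^{-n_l}\|k^{(n_l)}\|_{L^\infty}$ is continuous on every $\K_\vartheta$, and thus on $\K$. So $q(u_t)$ is bounded on $[0,T]$. But $\sup_{t\le T}q(u_t)\ge l^{n_l}$ for every $l$, a contradiction.

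With this $\vartheta$, we have $\|u_t\|_\vartheta\le1$ on $[0,T]$. The function $s\mapsto\|L^\Delta u_s\|_{\vartheta+1}$ is a countable supremum of continuous functions, and so is measurable. By (\ref{comp}), the second inequality in (\ref{hyp}) holds with $\varepsilon=0$. Lemma \ref{stab} gives $u_t=0$ on $[0,T]$, and Theorem \ref{main} is proved. \hfill$\square$

\end{document}
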